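\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tZ}{\tilde{Z}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Affine Laumon Spaces and the Branching Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s theorem, conjectured by Braverman, which identifies the generating function of Chern polynomial integrals over affine Laumon spaces with an eigenfunction of the non-stationary Calogero--Moser hamiltonian. Apart from the fixed point data of these spaces, the proof is self-contained.
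\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix $n \geq 2$ and let $\BN = \{0,1,2,\dots\}$. The affine Laumon space $\CM_\bd$ parametrizes framed rank $n$ parabolic sheaves on $\BP^1 \times \BP^1$ of degree $\bd = (d_1,\dots,d_n) \in \BN^n$. It is smooth of dimension $2(d_1+\dots+d_n)$, and it carries an action of a torus of rank $n+2$, with equivariant parameters $a_1,\dots,a_n,1,p$. The equivariant integrals of the Chern polynomials of the tangent bundles form the series:
\begin{equation}
\label{eqn:z}
\tZ_m = \sum_{\bd \in \BN^n} \bx^\bd \int_{\CM_\bd} c(T\CM_\bd, 2m), \qquad \bx^\bd = x_1^{d_1}\cdots x_n^{d_n}.
\end{equation}
In physics, this is the instanton partition function of $\mathcal{N}=2$ gauge theory with adjoint matter and a full surface operator.

\medskip

\noindent Braverman conjectured that $\tZ_m$ is governed by the non-stationary Calogero--Moser hamiltonian. Let $D_i = x_i\partial_{x_i}$, read the indices of $x_i$, $D_i$, $d_i$, $b_i$ modulo $n$, and put:
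$$
U(x) = \frac{m(m+1)}{(1-x)(1-x^{-1})} = -m(m+1)\sum_{r \geq 1} r x^r .
$$
The hamiltonian in question and the Weyl determinant of $\widehat{\mathfrak{gl}}_n$ are:
\begin{equation}
\label{eqn:ham}
\CH_m = \sum_{i=1}^n D_i\Big(D_i - D_{i-1} + \frac pn\Big) + \sum_{i<j} U(x_i\cdots x_{j-1}), \qquad \delta = \prod_{i<j}(1-x_i\cdots x_{j-1}),
\end{equation}
where the pairs $i<j$ run over $\BZ^2/(n,n)\BZ$. For generic $\bb = (b_1,\dots,b_n)$, let $Y_m$ be the unique solution of:
\begin{equation}
\label{eqn:y}
\CH_m Y_m = \sum_{i=1}^n b_i\Big(b_i - b_{i-1} + \frac pn\Big) Y_m
\end{equation}
such that $\bx^{-\bb}Y_m$ is a power series in $x_1,\dots,x_n$ with constant term 1. Our purpose is to give an elementary proof of the main result of \cite{Neg}.

\begin{theorem}[Negu\c{t}]
\label{thm:main}
Suppose that:
\begin{equation}
\label{eqn:ab}
b_i - b_{i-1} = a_i - \frac{a_1+\dots+a_n}n + \frac pn\Big(i - \frac{n+1}2\Big), \qquad 1 \leq i \leq n.
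\end{equation}
Then, as power series over the field $\BK = \BC(a_1,\dots,a_n,p,m)$, we have:
$$
\tZ_m = \frac{Y_m}{x_1^{b_1}\cdots x_n^{b_n}\cdot\delta^{m+1}} .
$$
\end{theorem}

\noindent The idea is the following. By localization, $\tZ_m$ is the graded trace of the matrix which splits off $y_1,\dots,y_n$ from a Jack function of infinitely many variables $\{y_j\}_{j \leq n}$. Cyclicity of the trace shows that inserting a function $f$, symmetric in $\{y_j\}_{j \leq 0}$, simply multiplies this trace by the value of $f$ at the point:
$$
y_{j-n} = q y_j, \qquad q = x_1\cdots x_n
$$
(Proposition \ref{prop:trace}). We then take the trace of the ordinary Calogero--Sutherland equation. Two insertions occur, and their values are $\delta^{m+1}$ and the potential in \eqref{eqn:ham}.

\medskip

\noindent The proof in \cite{Neg}, which extends the case $x_n=0$ of \cite{Lau}, rests on the geometric action of $U_q(\widehat{\mathfrak{gl}}_n)$ from \cite{Aff}. It computes the commutation relations of an Ext operator with all root generators, relates this operator to an intertwiner, and applies the method of \cite{EK}. Nekrasov \cite{Nek2} later derived the differential equation from the regularity theorem for $qq$--characters of \cite{Nek1}; for adjoint matter these are infinite sums over an auxiliary partition. The proof below needs no algebra action, correspondences or $qq$--characters, and it never differentiates $\delta$.

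\medskip

\noindent Several of our ingredients are known. The branching and Pieri rules for Jack polynomials are due to Stanley \cite{St}; see also \cite[Chapter VI]{Mac}. Their Macdonald analogues for generic exponents are studied in \cite{NS} and \cite{BFS}, and the latter paper connects them with the usual Laumon spaces. The closest earlier work is that of Shiraishi \cite{Sh} and Langmann--Noumi--Shiraishi \cite[Section 3.1]{LNS}, who write the $K$--theoretic version of \eqref{eqn:z} as a periodic form of the branching sum. Proposition \ref{prop:loc} is the cohomological form of their observation. Moving an operator around a graded trace is a classical device, used in \cite{Ber}, \cite{EK}, \cite{Neg} for affine Lie algebras and in \cite{Bor} for the periodic Schur process. A trace is also used in \cite{DK}, for the Toda limit of the $K$--theoretic series. To our knowledge, the new part is the deduction of the affine equation from the finite one in Section \ref{sec:trace}. So that nothing is hidden in a citation, Section \ref{sec:proofs} proves the two facts about Jack functions that we use.

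\section{Jack functions and the fixed points of affine Laumon spaces}
\label{sec:fixed}

\subsection{}

Define $a_j$ for all $j \in \BZ$ by $a_{j+n} = a_j - p$. A {\bf row} of level $i$ is a sequence $\lambda = (\lambda_j)_{j \leq i}$ of non-negative integers with finite sum $|\lambda|$. Its shift $\lambda^+$ is the row of level $i+n$ given by $\lambda^+_j = \lambda_{j-n}$.

We need the following standard facts about $\CM_\bd$ (see \cite{FFNR}, \cite{FR}; our conventions are those of \cite{Aff}, \cite{Neg}). The torus fixed points are isolated. They are indexed by the collections of rows $\lambda^i$, one of each level $i \in \BZ$, such that:
$$
\lambda^{i-1}_j \geq \lambda^i_j \ \text{ for } j<i, \qquad \lambda^{i+n} = (\lambda^i)^+, \qquad |\lambda^i| = d_i .
$$
Write $t^\omega$ for the torus character with first Chern class $2\omega$, and let $(t^\omega)^* = t^{-\omega}$. The cotangent space at a fixed point has character:
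\begin{equation}
\label{eqn:cotangent}
\sum_{i=1}^n \Big[(1-t)(V_{i-1} - V_i)V_i^* + t^{1-a_i}V_{i-1} + t^{a_i}V_i^*\Big],
\end{equation}
where:
$$
V_i = \sum_{j \leq i} v_{ij}, \qquad v_{ij} = t^{a_j}\,\frac{1-t^{\lambda^i_j}}{1-t} .
$$
This is the count of arrows, minus relations, minus gauge transformations, in the description of $\CM_\bd$ by the chainsaw quiver.

The Chern polynomial is $c(E,s) = \prod (s-e)$, where $e$ runs over the Chern roots of $E$. With this sign, \eqref{eqn:z} is the limit of the $K$--theoretic series of \cite{Neg}. Since $\dim \CM_\bd$ is even, a fixed point with cotangent character $\sum t^\omega$ contributes $\prod \frac{\omega+m}{\omega}$ to the integral in \eqref{eqn:z}.

\subsection{}

For $k \in \BN$, put:
$$
[u]_k = \prod_{s=1}^k \frac{u+s+m}{u+s} .
$$
Let $z = (z_1,\dots,z_N)$ be indeterminates, and let $w = (w_1,\dots,w_{N-1})$ be such that all $k_j = w_j - z_j$ are integers. The {\bf branching coefficient} is:
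\begin{equation}
\label{eqn:psi}
\psi(z,w) = \prod_{j \leq l < N} [z_j - z_{l+1}]_{k_j}\,[w_l - w_j]_{k_j}
\end{equation}
if all $k_j \geq 0$, and $\psi(z,w) = 0$ otherwise.

The factors with $k_j = 0$ equal 1. So if $\lambda$ and $\mu$ are rows of levels $i$ and $i-1$, we may set $z_j = a_j + \lambda_j$ and $w_j = a_j + \mu_j$, and take the product \eqref{eqn:psi} over all integers $j \leq l < i$. We denote the result by $\psi_{\lambda/\mu} \in \BK$. No denominator vanishes, because $a_j - a_l$ is non-constant for $j \neq l$.

\begin{proposition}
\label{prop:loc}
We have:
$$
\tZ_m = \sum_{\lambda^0,\dots,\lambda^n} \ \prod_{i=1}^n \psi_{\lambda^i/\lambda^{i-1}}\, x_i^{|\lambda^i|},
$$
where $\lambda^i$ runs over the rows of level $i$, subject to $\lambda^n = (\lambda^0)^+$.
\end{proposition}

\begin{proof}
The non-zero terms correspond to the fixed points. Put $z_{ij} = a_j + \lambda^i_j$. By \eqref{eqn:psi}, the product $\prod_{i=1}^n \psi_{\lambda^i/\lambda^{i-1}}$ equals $\prod \frac{\omega+m}\omega$, where:
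$$
\sum t^\omega = \sum_{j<l \leq i} (v_{i-1,j} - v_{ij})\, t^{1-z_{il}} + \sum_{j \leq l<i} (v_{i-1,j} - v_{ij})^*\, t^{z_{i-1,l}}
$$
and the triples $(i,j,l)$ are taken modulo $(n,n,n)$. We must show that this equals \eqref{eqn:cotangent}. Substitute:
$$
t^{1-z_{il}} = t^{1-a_l} + (1-t)v_{il}^*, \qquad t^{z_{i-1,l}} = t^{a_l} - (1-t)v_{i-1,l} .
$$
The terms linear in $v$ telescope in $i$, and give $\sum_{l=1}^n (t^{1-a_l}V_{l-1} + t^{a_l}V_l^*)$. The quadratic terms are $1-t$ times:
$$
\sum_{j<l \leq i} (v_{i-1,j} - v_{ij})v_{il}^* + \sum_{j \leq l<i} v_{i-1,l}(v_{ij}^* - v_{i-1,j}^*) .
$$
Here the terms with a plus sign add up to $\sum_{i=1}^n V_{i-1}V_i^*$. After shifting $i$ by 1 in the second sum, those with a minus sign add up to $-\sum_{i=1}^n V_iV_i^*$.
\end{proof}

\subsection{}

The same coefficients define Jack functions with generic exponents. Write $|z|$ for the sum of the entries of $z$, and $e_j$ for the $j$--th unit vector.

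\begin{definition}
Set $\Phi_z = y_1^{z_1}$ if $N=1$, and recursively:
\begin{equation}
\label{eqn:phi}
\Phi_z(y_1,\dots,y_N) = \sum_w \psi(z,w)\, y_N^{|z|-|w|}\, \Phi_w(y_1,\dots,y_{N-1}) .
\end{equation}
We also set $\Psi_z = \Phi_z \prod_{j<l \leq N} (1-y_j/y_l)^{m+1}$.
\end{definition}

\noindent Both $\Phi_z$ and $\Psi_z$ equal $y_1^{z_1}\cdots y_N^{z_N}$ times a power series in the ratios $y_j/y_{j+1}$, with constant term 1. Its coefficients are rational functions of $m$ and of the differences $z_j - z_l$. Put:
$$
\theta_j = y_j\partial_{y_j}, \qquad L = \sum_{j=1}^N y_j\theta_j, \qquad c_j(z) = \prod_{l>j} \frac{(z_j-z_l-m)(z_j-z_l+m+1)}{(z_j-z_l)(z_j-z_l+1)} .
$$
The next two statements are the Pieri rule and the Calogero--Sutherland equation. They will be proved in Section \ref{sec:proofs}.

\begin{proposition}
\label{prop:pieri}
We have:
$$
(y_1+\dots+y_N)\Psi_z = \sum_{j=1}^N c_j(z)\Psi_{z+e_j}, \qquad L\Psi_z = \sum_{j=1}^N z_j c_j(z)\Psi_{z+e_j} .
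$$
\end{proposition}

\begin{proposition}
\label{prop:cs}
We have:
$$
\Big[\frac12\sum_{j=1}^N (\theta_j^2 - z_j^2) + \sum_{j<l \leq N} U(y_j/y_l)\Big]\Psi_z = 0 .
$$
\end{proposition}

\section{Traces and the Main Theorem}
\label{sec:trace}

\subsection{}

We first let the number of variables become infinite. We work with arbitrary formal series in the ratios $\{y_j/y_{j+1}\}_{j<i}$, multiplied by powers of $y_i$, and all limits and sums are taken coefficient by coefficient. A monomial in the ratios has finitely many divisors, so multiplication is well defined and commutes with such sums.

Let $\lambda$ be a row of level $i$. For $M \ll 0$, consider:
$$
y_M^{-a_M}\cdots y_i^{-a_i}\,\Phi_{(a_M+\lambda_M,\dots,a_i+\lambda_i)}(y_M,\dots,y_i) .
$$
As $\lambda_M = 0$, the terms free of $y_M$ are those with $k_M = 0$ at each step of the recursion \eqref{eqn:phi}. By \eqref{eqn:psi}, they add up to the same expression with $M+1$ in place of $M$. Hence there is a limit $\Phi_\lambda$ as $M \to -\infty$, and we put:
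$$
\Psi_\lambda = \Phi_\lambda \prod_{j<l \leq i} (1-y_j/y_l)^{m+1} .
$$
The series $\Phi_\lambda$ and $\Psi_\lambda$ equal $y_i^{|\lambda|}\prod_j (y_j/y_i)^{\lambda_j}$ times a series in the ratios with constant term 1. So every infinite linear combination of the $\Phi_\lambda$ (or of the $\Psi_\lambda$) of a given level converges, and determines its coefficients by triangularity. Since $a_{j+n} - a_j$ does not depend on $j$, the substitution $y_j \mapsto y_{j+n}$ takes $\Phi_\lambda$ to $\Phi_{\lambda^+}$.

In the limit, \eqref{eqn:phi} and Proposition \ref{prop:cs} become:
\begin{gather}
\Phi_\lambda = \sum_{\mu \text{ of level } i-1} \psi_{\lambda/\mu}\, y_i^{|\lambda|-|\mu|}\,\Phi_\mu, \label{eqn:branch} \\
H_i\Psi_\lambda = E_\lambda\Psi_\lambda, \label{eqn:eigen}
\end{gather}
where:
$$
H_i = \sum_{j \leq i}\Big(\frac{\theta_j^2}2 + a_j\theta_j\Big) + \sum_{j<l \leq i} U(y_j/y_l), \qquad E_\lambda = \sum_{j \leq i}\Big(\frac{\lambda_j^2}2 + a_j\lambda_j\Big) .
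$$
Proposition \ref{prop:pieri} also passes to the limit, because $c_j(z)$ only involves the $z_l$ with $l \geq j$. Thus the operators $\sum_{j \leq i} y_j$ and $\sum_{j \leq i} y_j(\theta_j + a_j)$ send $\Psi_\lambda$ to combinations of the $\Psi_{\lambda+e_j}$. The commutator of the latter operator with $\sum y_j^r$ is $r\sum y_j^{r+1}$. Induction on $r \geq 1$ therefore gives constants $B^r_{\lambda\mu} \in \BK$, indexed by rows of level $i$, such that:
\begin{equation}
\label{eqn:power}
\Big(\sum_{j \leq i} y_j^r\Big)\Phi_\lambda = \sum_\mu B^r_{\lambda\mu}\Phi_\mu,
\end{equation}
and $B^r_{\lambda\mu} = 0$ unless $|\mu| = |\lambda|+r$ and $\mu_j \geq \lambda_j$ for all $j$. We will not need their values.

\subsection{}

For the rest of this Section, $\lambda$ and $\mu$ are rows of level 0, and $P_r = \sum_{j \leq 0} y_j^r$. Introduce one more variable $q$, and set:
\begin{equation}
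\label{eqn:xy}
x_i = \frac{y_i}{y_{i+1}} \ \ (1 \leq i<n), \qquad x_n = \frac{qy_n}{y_1}, \qquad \text{so that} \qquad \bx^\bd = q^{d_n}\prod_{i=1}^n y_i^{d_i-d_{i-1}} .
\end{equation}
Let $f$ be a monomial in $P_1,P_2,\dots$ of degree $k$, where $\deg P_r = r$. Applying \eqref{eqn:branch} $n$ times and then \eqref{eqn:power}, we obtain an expansion:
\begin{equation}
\label{eqn:matrix}
f\,\Phi_{\lambda^+} = \sum_\mu A(f)_{\lambda\mu}\Phi_\mu, \qquad A(f)_{\lambda\mu} \in y_1^{k-|\mu|}y_n^{|\lambda|}\,\BK[[x_1,\dots,x_{n-1}]] .
\end{equation}
Neither operation decreases any entry of a row. Hence $A(f)_{\lambda\mu} = 0$ unless $|\mu| \geq k$ and $\mu_j \geq \lambda_{j-n}$ for all $j \leq 0$. Only finitely many rows of a given size satisfy $\lambda_j \geq \lambda_{j-n}$ for all $j \leq 0$, so we have a well-defined {\bf graded trace}:
$$
\chi(f) = \sum_\lambda q^{|\lambda|}A(f)_{\lambda\lambda} \ \in\ (y_1x_n)^k\,\BK[[x_1,\dots,x_n]] .
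$$
By the bound $|\mu| \geq k$, both $A$ and $\chi$ extend term by term (linearly over series in $y_1,\dots,y_n$) to all $f$ in the ring:
$$
\Lambda = \BK[[x_1,\dots,x_{n-1},P_1/y_1,P_2/y_1^2,\dots]] .
$$
Let $\ev : \Lambda \to \BK[[x_1,\dots,x_n]]$ be the substitution $y_{j-n} = qy_j$ for all $j \leq n$. Explicitly:
$$
\ev(P_r) = \frac{q^r}{1-q^r}\,(y_1^r+\dots+y_n^r) .
$$
This substitution takes $y_j/y_l$ to $x_j\cdots x_{l-1}$ for all $j<l \leq n$.

\begin{proposition}
\label{prop:trace}
For all $f \in \Lambda$, we have $\chi(f) = \ev(f)\cdot\tZ_m$.
\end{proposition}

\begin{proof}
It is enough to treat monomials in the $P_r$. For $f=1$, the claim is Proposition \ref{prop:loc}, in view of \eqref{eqn:branch} and \eqref{eqn:xy}. We now pass from $f$ to $P_rf$. Write $s_r = y_1^r+\dots+y_n^r$. Formula \eqref{eqn:power} at level 0 and its image under $y_j \mapsto y_{j+n}$ read:
$$
P_r\Phi_\lambda = \sum_\mu B^r_{\lambda\mu}\Phi_\mu, \qquad (P_r+s_r)\Phi_{\lambda^+} = \sum_\mu B^r_{\lambda\mu}\Phi_{\mu^+} .
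$$
Therefore $A(P_rf) = A(f)B^r$ and $A((P_r+s_r)f) = B^rA(f)$. Since $B^r_{\lambda\mu}$ vanishes unless $|\mu| = |\lambda|+r$, we get:
$$
\chi(P_rf) = \sum_{\lambda,\mu} q^{|\mu|}A(f)_{\mu\lambda}B^r_{\lambda\mu} = q^r\sum_{\lambda,\mu} q^{|\lambda|}B^r_{\lambda\mu}A(f)_{\mu\lambda} = q^r\chi(P_rf) + q^rs_r\chi(f) .
$$
The order of summation does not matter: a non-zero term has $\mu_j \geq \lambda_j \geq \mu_{j-n}$ for all $j \leq 0$, so each power of $q$ involves finitely many pairs $(\lambda,\mu)$. We conclude that $\chi(P_rf) = \ev(P_r)\chi(f)$.
\end{proof}

\subsection{}

It remains to take the trace of the eigenvalue equation \eqref{eqn:eigen}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider:
$$
\Delta = \prod_{l=1}^n\prod_{j<l} (1-y_j/y_l)^{m+1}, \qquad W = \sum_{l=1}^n\sum_{j<l} U(y_j/y_l), \qquad \CD = \sum_{l=1}^n\Big(\frac{\theta_l^2}2 + a_l\theta_l\Big),
$$
where $j$ runs over all integers less than $l$. Both $\log\Delta$ and $W$ lie in $\Lambda$, because $\sum_{j \leq 0}(y_j/y_l)^r = (x_1\cdots x_{l-1})^rP_r/y_1^r$. The pairs $j<l$ with $1 \leq l \leq n$ represent each pair modulo $(n,n)$ exactly once. So $\ev(\Delta) = \delta^{m+1}$, and $\ev(W)$ is the potential in \eqref{eqn:ham}.

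Multiplying \eqref{eqn:matrix} by $\prod_{j<l \leq 0}(1-y_j/y_l)^{m+1}$ gives:
$$
\Psi_{\lambda^+} = \sum_\mu A(\Delta)_{\lambda\mu}\Psi_\mu, \qquad W\Psi_{\lambda^+} = \sum_\mu A(W\Delta)_{\lambda\mu}\Psi_\mu .
$$
Apply $H_n = H_0 + \CD + W$ to the first equality, use \eqref{eqn:eigen} at levels $n$ and $0$, and compare the coefficients of $\Psi_\lambda$:
$$
E_{\lambda^+}A(\Delta)_{\lambda\lambda} = (E_\lambda + \CD)A(\Delta)_{\lambda\lambda} + A(W\Delta)_{\lambda\lambda} .
$$
We have $E_{\lambda^+} = E_\lambda - p|\lambda|$, since $a_{j+n} = a_j - p$. Multiplying by $q^{|\lambda|}$ and summing over $\lambda$, we find:
$$
(\CD + p\,q\partial_q)\chi(\Delta) + \chi(W\Delta) = 0 .
$$
By \eqref{eqn:xy}, on series in $x_1,\dots,x_n$ we have $\theta_i = D_i - D_{i-1}$ and $q\partial_q = D_n$. Proposition \ref{prop:trace} thus turns the last equation into:
\begin{equation}
\label{eqn:final}
\big[\CD + pD_n + \ev(W)\big]\big(\delta^{m+1}\tZ_m\big) = 0 .
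\end{equation}

On the other hand, $\sum_i D_i(D_i - D_{i-1}) = \frac12\sum_i\theta_i^2$. So \eqref{eqn:y} says that $\bx^{-\bb}Y_m$ is annihilated by:
$$
\sum_{i=1}^n\Big(\frac{\theta_i^2}2 + (b_i - b_{i-1})\theta_i + \frac pnD_i\Big) + \ev(W) .
$$
This is the operator in \eqref{eqn:final}, by \eqref{eqn:ab} and the identities $\sum_{i=1}^n\theta_i = 0$ and $\sum_{i=1}^n (i\theta_i + D_i) = nD_n$. It sends $\bx^\bd$ to:
$$
\sum_{i=1}^n\Big(\frac{(d_i-d_{i-1})^2}2 + (a_i - a_{i+1})d_i\Big)\bx^\bd + \text{higher terms} .
$$
The leading coefficient is non-zero for $\bd \neq 0$, as the $n$ linear forms $a_i - a_{i+1}$ are independent. Hence the operator annihilates at most one power series with constant term 1, and $\delta^{m+1}\tZ_m = \bx^{-\bb}Y_m$.
\end{proof}

\section{The Proof of the relations for Jack functions}
\label{sec:proofs}

\subsection{}

We return to the variables $y_1,\dots,y_N$. Propositions \ref{prop:pieri} and \ref{prop:cs} are clear for $N=1$, and both are proved by induction on $N$. The first reduces to a partial fraction identity of a familiar kind (compare \cite{KN}).

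\begin{proof}[Proof of Proposition \ref{prop:pieri}]
We have $L\log(1-y_j/y_l) = y_j$ for $j<l$. So, with $u$ a free parameter, the two formulas together are equivalent to:
$$
L_N(u)\Phi_z = \sum_{j=1}^N (z_j+u)c_j(z)\Phi_{z+e_j}, \quad \text{where} \quad L_N(u) = \sum_{j=1}^N y_j\big(\theta_j + u + (m+1)(N-j)\big) .
$$
Note that $L_N(u) = L_{N-1}(u+m+1) + y_N(\theta_N+u)$. Insert \eqref{eqn:phi}, use the induction hypothesis, and collect the multiples of $y_N^{|z|-|w|+1}\Phi_w$. It then suffices to prove:
\begin{multline}
\label{eqn:need}
\sum_{j=1}^N (z_j+u)c_j(z)\psi(z+e_j,w) - \sum_{j=1}^{N-1}(w_j+m+u)c_j(w-e_j)\psi(z,w-e_j) \\ = (|z|-|w|+u)\psi(z,w) .
\end{multline}
All terms vanish unless every $w_j - z_j$ lies in $\BN$, which we now assume. Put $g(s) = \Gamma(s+m+1)/\Gamma(s+1)$. Then $[s]_k = g(s+k)/g(s)$, so \eqref{eqn:psi} takes the form:
$$
\psi(z,w) = \frac{\prod_{j<N}\prod_{l \leq N} g(w_j - z_l)}{\prod_{j<l \leq N} g(z_j - z_l)\,\prod_{j \leq l<N} g(w_l - w_j)} .
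$$
This remains valid when some $w_j - z_j$ is a negative integer, where $g$ vanishes. Let:
$$
R(\xi) = \prod_{l=1}^N\frac{\xi - z_l - m}{\xi - z_l}\ \prod_{l=1}^{N-1}\frac{\xi - w_l}{\xi - w_l - m} .
$$
From $g(s-1) = \frac s{s+m}\,g(s)$, we obtain:
\begin{align*}
c_j(z)\frac{\psi(z+e_j,w)}{\psi(z,w)} &= \prod_{l \neq j}\frac{z_j - z_l - m}{z_j - z_l}\prod_l\frac{z_j - w_l}{z_j - w_l - m} = -\frac1m\Res_{\xi = z_j}R(\xi), \\
c_j(w-e_j)\frac{\psi(z,w-e_j)}{\psi(z,w)} &= \prod_l\frac{w_j - z_l}{w_j - z_l + m}\prod_{l \neq j}\frac{w_j - w_l + m}{w_j - w_l} = \frac1m\Res_{\xi = w_j+m}R(\xi) .
\end{align*}
So the left-hand side of \eqref{eqn:need} is $-\psi(z,w)/m$ times the sum of the finite residues of $(\xi+u)R(\xi)$. At infinity we have:
$$
R(\xi) = 1 - \frac m\xi - \frac{m(|z|-|w|)}{\xi^2} + O(\xi^{-3}),
$$
so this sum is $-m(|z|-|w|+u)$, as required.
\end{proof}

\subsection{}

In the bispectral spirit of \cite{NS}, we now read the Pieri rule as a difference equation in $z$. It allows us to check the Calogero--Sutherland equation at $z_N = \infty$.

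\begin{proof}[Proof of Proposition \ref{prop:cs}]
Let $z' = (z_1,\dots,z_{N-1})$ and $F_z = y_N^{-z_N}\Psi_z$. Limits and $O$--symbols refer to $z_N \to \infty$, and apply separately to each coefficient, which is a rational function of $z_N$.

\medskip

\noindent {\it Step 1: the expansion of $F_z$.} Write $|k| = k_1+\dots+k_{N-1}$. In $y_N^{-z_N}\Phi_z$, the term of \eqref{eqn:phi} indexed by $w$ contains $y_N^{-|k|}$, and depends on $z_N$ only through:
$$
\prod_{j<N}[z_j - z_N]_{k_j} = 1 - \frac{m|k|}{z_N} + O(z_N^{-2}) .
$$
Hence there is a series $\Phi^\infty$, independent of $z_N$, such that:
\begin{equation}
\label{eqn:two terms}
y_N^{-z_N}\Phi_z = \Big(1 + \frac{m\theta_N}{z_N}\Big)\Phi^\infty + O(z_N^{-2}) .
\end{equation}
In particular, $F_{z+e_N} - F_z = O(z_N^{-2})$, and $F_z$ has a limit $\sum_{r \geq 0} y_N^{-r}K^r_{z'}$, where the $K^r_{z'}$ are free of $y_N$ and $K^0_{z'} = \Psi_{z'}$. As $c_N(z) = 1$, the second formula of Proposition \ref{prop:pieri} reads:
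$$
LF_z - \sum_{j<N} z_jc_j(z)F_{z+e_j} = z_Ny_N(F_{z+e_N} - F_z) .
$$
The right-hand side tends to 0, and $c_j(z)$ tends to $c_j(z')$. The coefficient of $y_N^{-r}$ in the limit gives:
$$
(r+1)K^{r+1}_{z'} = \sum_{j<N}\Big(y_j\theta_jK^r_{z'} - z_jc_j(z')K^r_{z'+e_j}\Big) .
$$
For $r=0$ the right-hand side vanishes, by Proposition \ref{prop:pieri} in $N-1$ variables. So $K^r_{z'} = 0$ for all $r \geq 1$, which means that $\Phi^\infty = \Phi_{z'}\prod_{j<N}(1-y_j/y_N)^{-m-1}$. Now \eqref{eqn:two terms} becomes:
\begin{equation}
\label{eqn:asymptotics}
F_z = \Big(1 - \frac{m(m+1)}{z_N}\sum_{j<N}\sum_{r \geq 1}\frac{y_j^r}{y_N^r}\Big)\Psi_{z'} + O(z_N^{-2}) .
\end{equation}

\noindent {\it Step 2: the equation holds at infinity.} Let $O_z$ be the operator in Proposition \ref{prop:cs}. We must prove the vanishing of:
$$
G_z = y_N^{-z_N}O_z\Psi_z = \Big[O_{z'} + \frac{\theta_N^2}2 + z_N\theta_N + \sum_{j<N}U(y_j/y_N)\Big]F_z .
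$$
The first two summands tend to 0, by \eqref{eqn:asymptotics} and the induction hypothesis. By \eqref{eqn:asymptotics}, the third tends to $-\sum_{j<N}U(y_j/y_N)\Psi_{z'}$, which cancels the limit of the fourth. Hence $G_z \to 0$.

\medskip

\noindent {\it Step 3: periodicity.} Put $P = y_1+\dots+y_N$. We have $[O_z,P] = L + \frac P2$ and $O_{z+e_j} = O_z - z_j - \frac12$. Proposition \ref{prop:pieri} therefore gives:
$$
\sum_{j=1}^N c_j(z)O_{z+e_j}\Psi_{z+e_j} = \Big(O_zP - L - \frac P2\Big)\Psi_z = PO_z\Psi_z,
$$
or equivalently:
$$
y_N(G_{z+e_N} - G_z) = \sum_{j<N}\Big(y_jG_z - c_j(z)G_{z+e_j}\Big) .
$$
Write $G_z = \sum_{r \geq 0} y_N^{-r}G^r_z$ with $G^r_z$ free of $y_N$, and suppose that $r$ is minimal with $G^r_z \neq 0$. The coefficient of $y_N^{1-r}$ above gives $G^r_{z+e_N} = G^r_z$. The coefficients of $G^r_z$ are thus periodic rational functions of $z_N$, so they do not depend on $z_N$. By Step 2 they vanish, which is a contradiction.
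\end{proof}

\end{document}
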